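\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\ZZ{{\bf Z}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\disc}{disc}

\newtheorem*{prob}{Problem}
\newtheorem*{conj}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}

\title{Antichains with bounded one-way differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of subsets of $[n]$ is $s$-close if
$\min\{|A\setminus B|,|B\setminus A|\}\leq s$ for any two members $A$ and $B$.
By a conjecture of Nagy and Patk\'os, an $s$-close antichain has at most
$\binom ns$ members when $n\geq 2s$. We prove this
(i) up to an absolute constant factor for all $n$ and $s$, and
(ii) exactly for $n=2s+2$.
We also find, for all $n$ and $s$, the order of magnitude of the largest
$s$-close family, a quantity first studied by Frankl, F\"uredi and Pach.
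\end{abstract}

\maketitle

\section{Introduction}
Let $[n]:=\{1,2,\ldots,n\}$, and let $2^{[n]}$ be its power set.
A family $\cA\subset 2^{[n]}$ is an {\sl antichain} if no member contains
another, and by Sperner's theorem \cite{Sp} it then has at most
$\binom n{\lfloor n/2\rfloor}$ members. One expects a much better bound if the
members are also close to each other. In this paper closeness is measured by
the {\sl skew distance}
\[
 \sd(A,B):=\min\{|A\setminus B|,|B\setminus A|\},
\]
and we call a family $s$-{\sl close} if $\sd(A,B)\leq s$ for all members $A,B$.
Such families were investigated by Frankl, F\"uredi and Pach \cite{FFP}, and
$s$-close antichains by Boros, Gurvich and Milani\v c \cite{BGM}.

\begin{prob}
How large can an $s$-close antichain $\cA\subset 2^{[n]}$ be?
\end{prob}

The family of all $s$-element sets is one candidate, and there are many others
of the same size. Indeed, take an $s$-close antichain on $[n-1]$ whose members
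have between $s$ and $n-1-s$ elements. Adding all $s$-element sets that contain
$n$ gives an $s$-close antichain on $[n]$, and so does taking complements
afterwards. Starting from the middle level of $2^{[2s]}$, these steps produce
families with $\binom ns$ members spread over many levels.
The following was suggested by Nagy and Patk\'os \cite{NP}, and it is stated in
this form in \cite{XY}.

\begin{conj}
Let $s\geq 1$ and $n\geq 2s$. If $\cA\subset 2^{[n]}$ is an $s$-close antichain,
then
\[
 |\cA|\leq\binom ns.
\]
\end{conj}

The case $s=1$ is proved in \cite{BGM}, and the case $n\leq 2s+1$ is Sperner's
theorem. In general the polynomial method gives
\begin{equation}\label{eq:NP}
 |\cA|\leq\sum_{i=0}^s\binom ni,
\end{equation}
see \cite{NP}. Xu and Yip \cite{XY} showed that the terms with $i<3s-n$ can be
omitted if $s\geq(n+1)/3$. These results do not give the order of magnitude.
For example, if $n-2s$ is about $\sqrt{n\log n}$, then the best of them,
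Sperner's bound included, exceeds $\binom ns$ by a factor of order
$\sqrt{n/\log n}$. Our main result closes this gap.

\begin{thm}\label{thm1}
There is an absolute constant $C_1$ such that for all $s\geq 1$ and $n\geq 2s$,
every $s$-close antichain $\cA\subset 2^{[n]}$ satisfies
\[
 |\cA|\leq C_1\binom ns.
\]
\end{thm}

We deduce it from a bound for families that need not be antichains.

\begin{thm}\label{thm2}
There is an absolute constant $C_2$ such that for all $n\geq 1$ and $k\geq 0$,
every $k$-close family $\cG\subset 2^{[n]}$ satisfies
\[
 |\cG|\leq C_2\sum_{i=0}^{k+1}\binom ni.
\]
\end{thm}

This is best possible apart from the constant. As in \cite{FFP}, the sets $A$
that contain every positive integer up to $|A|-k$ form a $k$-close family, and
there are exactly $\sum_{i\leq k+1}\binom ni$ of them. The upper bound in
\cite{FFP} is $\binom n{k+1}+5(k+1)^2\binom nk$ for $n\geq 2k+4$. It has the
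right order only if $k=O(n^{1/3})$, while for Theorem~\ref{thm1} we need $k$
near $n/2$.

We also obtain the exact answer in the first case not covered by Sperner's
theorem.

\begin{thm}\label{thm3}
The conjecture holds for $n=2s+2$.
\end{thm}

Our constant $C_1$ is large, and we do not prove the conjecture itself, that is,
$C_1=1$, for $s\geq2$ and $n\geq 2s+3$.
We mention that it contains Frankl's conjecture \cite{F2} on antichains of
bounded diameter, because $|A\triangle B|\leq 2s+1$ implies $\sd(A,B)\leq s$.
For antichains in which both differences are restricted, see \cite{GXZ,XY}.
In those two problems the sizes of the members differ by $O(s)$ when the
distances are at most $2s+1$, but an $s$-close family has no such restriction.

Notation: For integers $x\leq y$ let $(x,y]:=\{x+1,\ldots,y\}$, and let
$[0]:=\emptyset$. For $A\subset[n]$ and $0\leq u\leq n$ we put
\[
 \tau_A(u):=|A\cap(u,n]|,\qquad \zeta_A(u):=|[u]\setminus A|,\qquad
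 w_A(u):=\tau_A(u)+\zeta_A(u),
\]
so that $w_A(u)=|A\triangle[u]|$. We write $v^+:=\max\{v,0\}$.
All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Frames and proof of Theorem~\ref{thm2}}
Let $\cG\subset 2^{[n]}$ be $k$-close. If $k=0$, then $\cG$ is a chain and
$|\cG|\leq n+1$. If $n-2k\leq\sqrt n$, then
$\sum_{i\leq k+1}\binom ni=\Omega(2^n)$. So we may assume that $k\geq 1$ and
$n-2k>\sqrt n$. Let
\[
 p:=\frac kn,\qquad \lambda:=\frac p{1-p},\qquad h:=\frac1{1-2p}.
\]
Since $\binom n{i-1}\leq\lambda\binom ni$ for $i\leq k$, we have
\begin{equation}\label{eq:tail}
 \sum_{i=0}^k\binom ni\leq\frac1{1-\lambda}\binom nk\leq h\binom nk.
\end{equation}

\begin{claim}\label{cl:target}
$\frac hp\binom nk=O\big(\sum_{i\leq k+1}\binom ni\big)$.
\end{claim}
\begin{proof}
If $p\leq 1/3$, then $h\leq 3$ and $\binom n{k+1}\geq\frac1{4p}\binom nk$.
Now let $p>1/3$ and $d:=n-2k$, so that $h=n/d<d<n/3$. For $0\leq i\leq h/4$ we have
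\[
 \binom n{k-i}\Big/\binom nk\geq\Big(1-\frac{d+2i}{n-k+i}\Big)^i
 \geq\Big(1-\frac{3d}{n+d}\Big)^i\geq e^{-6i/h}\geq e^{-3/2},
\]
where we used $1-v\geq e^{-2v}$ for $0\leq v\leq 3/4$. Summing over these $i$
gives the claim.
\end{proof}

Thus it suffices to show that
\begin{equation}\label{eq:goal}
 |\cG|=O(h/p)\binom nk.
\end{equation}

We begin with the shifting technique and the view of sets as walks, for which we
refer to Frankl \cite{F1}. Being $k$-close means that $|A\cap B|\geq|A|-k$
whenever $A,B\in\cG$ and $|A|\leq|B|$. This is a cross intersection condition on
each pair of levels of $\cG$, equal or not, and such conditions are preserved by
shifting. So we may assume that $\cG$ is shifted. This means that if $A\in\cG$,
$|A'|=|A|$, and $\tau_{A'}(u)\leq\tau_A(u)$ for all $u$, then $A'\in\cG$.

\begin{claim}\label{cl:shift}
If $A,B\in\cG$ and $|A|\leq|B|$, then $\tau_A(u)+\zeta_B(u)\leq k$ for some
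$0\leq u\leq n$.
\end{claim}
\begin{proof}
Suppose not. The cases $u=0$ and $u=n$ give $|A|>k$ and $n-|B|>k$.
Let $Z$ consist of the $k+1$ smallest elements of $[n]\setminus B$. Then
$\tau_Z(u)=(k+1-\zeta_B(u))^+\leq\tau_A(u)$ for all $u$.
Extend $Z$ to a set $A'$ of size $|A|$ by adding the smallest elements outside
$Z$. For each $u$, either $[u]\subset A'$ and
$\tau_{A'}(u)=|A|-u\leq\tau_A(u)$, or no added element exceeds $u$ and
$\tau_{A'}(u)=\tau_Z(u)$. Hence $A'\in\cG$. But
$|B\setminus A'|\geq|A'\setminus B|\geq k+1$, a contradiction.
\end{proof}

From now on we use only the property in Claim~\ref{cl:shift}. By \eqref{eq:tail}
we may discard all members of size at most $k$ or at least $n-k$.
For each remaining $A\in\cG$ the walk $w_A$ has steps $\pm1$, and it starts and
ends above $k$. It visits $k$ by Claim~\ref{cl:shift} with $B=A$. Let $i_A$ and
$j_A$ be the first and the last $u$ with $w_A(u)=k$.

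The reflection $A\mapsto A\triangle[i_A]$ sends $\cG$ to the $k$-element sets,
and we have to bound its average multiplicity. The idea is to erase the image
in a window around $i_A$ and to refill the window with a slightly denser random
set. We will see that two members with disjoint windows cannot produce the same
set in this way, provided that their walks are fairly regular in their windows.
Irregular walks are handled by enlarging the windows.

We first record the probabilistic estimates that we need. For an interval $J$ let
\[
 \disc_J(Z):=\max\big\{\big||Z\cap J'|-p|J'|\big|:
 J'\subset J\text{ is an interval}\big\}.
\]
A $p$-{\sl random} subset contains each element independently with
probability $p$.

\begin{la}\label{la:prob}
Let $J\subset U$ be intervals with $|U|\geq 2$, and let $\ZZ$ be a $p$-random
subset of $U$. Let $\sigma\geq 1$ satisfy $p|J|\leq\sigma^2$. Then for all
$a\geq 0$ and all integers $r$,
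\begin{align}
 \Pr(\disc_J(\ZZ)\geq a\sigma)&\leq 2e^{1-a/2},\label{eq:p1}\\
 \Pr(\disc_J(\ZZ)\geq a\sigma,\ |\ZZ|=r)&=O\big(e^{-a/4}/\sqrt{p|U|}\big).
 \label{eq:p2}
\end{align}
\end{la}
\begin{proof}
Let $J=(x,y]$ and $M_u:=|\ZZ\cap(x,u]|-p(u-x)$. For $\theta=\pm1/\sigma$ we have
\[
 {\mathbb E}\,e^{\theta M_y}\leq\exp\big(p|J|(e^\theta-1-\theta)\big)
 \leq\exp(p|J|\theta^2)\leq e.
\]
As $\disc_J(\ZZ)\leq 2\max_u|M_u|$, Doob's maximal inequality gives \eqref{eq:p1}.

For \eqref{eq:p2} split $U$ into two intervals $U_1,U_2$, each of size at least
$|U|/3$. If $\disc_J(\ZZ)\geq a\sigma$, then
$\disc_{J\cap U_i}(\ZZ)\geq a\sigma/2$ for some $i$. This event depends only on
$\ZZ\cap U_i$, and by \eqref{eq:p1} it has probability at most $2e^{1-a/4}$.
Given $\ZZ\cap U_i$, the condition $|\ZZ|=r$ prescribes the value of the
binomial variable $|\ZZ\cap U_{3-i}|$. Since $p<1/2$, each value has probability
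$O(1/\sqrt{p|U|})$.
\end{proof}

Now we define windows and frames. Let $K\geq16$ be an absolute constant, to be
fixed below. Choose a multiple $W_0$ of $4$ with
\[
 K^2h^2/p\leq W_0\leq 2K^2h^2/p.
\]
A {\sl scale} is a number $W=4^\ell W_0$ with $\ell=0,1,2,\ldots$. For a given
scale we write $\sigma:=\sqrt{pW}$. Then
\begin{equation}\label{eq:scale}
 \sigma\geq 2^\ell Kh,\qquad
 \frac Wh=\frac{\sigma^2}{ph}\geq 2^{\ell+1}K\sigma.
\end{equation}
A {\sl window} of size $W$ is an interval $I=(x,y]$ such that $y-x=W$ and $x$ is
a multiple of $W/4$. It is {\sl inner} if $I\subset[n]$. Its {\sl parent} is the
window $(x',y']$ of size $4W$ with $x'+W\leq x<x'+2W$. Note that $y\leq y'-W$,
and that each window of size $4W$ is the parent of four windows.

Define the {\sl weight} of $S\subset[n]$ by
\[
 \omega(S):=\lambda^{|S|-k}\Big/\binom nk.
\]
The quantity $\lambda^i\binom ni$ is largest at $i=k$. So the sets of any one
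size have total weight at most $1$.
A {\sl frame} of size $W$ is a pair $(I,P)$, where $I$ is an inner window of
size $W$ and $P\subset[n]\setminus I$. Its weight is
$\omega(I,P):=\sum_{Z\subset I}\omega(P\cup Z)$. If $\ZZ$ is a $p$-random subset
of $I$, then
\begin{equation}\label{eq:cond}
 \omega(P\cup Z)=\omega(I,P)\Pr(\ZZ=Z)\quad\text{for all }Z\subset I.
\end{equation}

Let $I=(x,y]$. We say that $A\in\cG$ {\sl fits} the frame $(I,P)$ {\sl with error}
$D$ if
\begin{gather}
 P=([x]\setminus A)\cup(A\cap(y,n])\quad\text{and}\quad x<i_A\leq j_A<y,
 \label{F1}\\
 \big||P|+pW-k\big|\leq D,\label{F2}
\end{gather}
and for all $x\leq u\leq y$,
\begin{align}
 \tau_A(u)&\geq\tau_A(y)+p(y-u)+\tfrac1h\big(\tfrac W4-(u-x)\big)^+-D,\label{F3}\\
 \zeta_A(u)&\geq\zeta_A(x)+p(u-x)+\tfrac1h\big(\tfrac W4-(y-u)\big)^+-D.\label{F4}
\end{align}
By \eqref{F1} we have $|P|=\zeta_A(x)+\tau_A(y)$, and $w_A(u)>k$ whenever
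$u\leq x$ or $u\geq y$.
Let $\Psi(W,a)$ be the total weight of the frames of size $W$ that some member of
$\cG$ fits with error $a\sigma$. This is non-decreasing in $a$.

\begin{la}\label{la:main}
If the absolute constant $K$ is large enough, then $\Psi(W,a)=O(a^4\sigma)$ for
every scale $W$ and every real $a\geq 1$.
\end{la}
\begin{proof}
We prove three claims. The first bounds the contribution of one window, the
second passes to the next scale, and the third deals with bounded $a$.

\begin{claim}\label{cl:one}
Each window contributes at most $10a\sigma$ to $\Psi(W,a)$.
\end{claim}
\begin{proof}
Fix $I$. By Chebyshev's inequality a $p$-random $\ZZ\subset I$ satisfies
$\big||\ZZ|-pW\big|\leq 2\sigma$ with probability at least $3/4$.
In that case \eqref{F2} shows that $|P\cup\ZZ|$ is within $(a+2)\sigma$ of $k$.
There are at most $2(a+2)\sigma+1\leq 7a\sigma$ such sizes, and different $P$
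give different sets. By \eqref{eq:cond} the contribution of $I$ is at most
$\frac43\cdot 7a\sigma$.
\end{proof}

\begin{claim}\label{cl:rec}
There is an absolute constant $c\geq1$, independent of $K$, with the following
property. For each scale $W$ there are random variables $m_1,\ldots,m_4\geq0$ with
${\mathbb E}\,m_\rho^4\leq c^4$ such that for all $a\geq 2$,
\[
 \Psi(W,a)\leq 120a\sigma+\sum_{\rho=1}^4{\mathbb E}\,\Psi(4W,a/2+m_\rho).
\]
\end{claim}
\begin{proof}
If $I=(x,y]$ is inner but its parent is not, then $0\leq x<W$ or
$n-3W<x\leq n-W$. There are at most $12$ such windows, and by Claim~\ref{cl:one}
they contribute at most $120a\sigma$.

Now let $A$ fit $(I,P)$ with error $D=a\sigma$, and suppose that the parent
$I'=(x',y']$ is inner. Let
\[
 P':=P\setminus I',\qquad z:=\max\{\disc_{(x',x]}(P),\ \disc_{(y,y']}(P)\}.
\]
We show that $A$ fits $(I',P')$ with error $D+2z$. Conditions \eqref{F1} and
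\eqref{F2} are immediate. On $(y,y']$ the set $A$ agrees with $P$. This and
\eqref{F3} give
\[
 \tau_A(u)\geq\tau_A(y')+p(y'-u)-D-z\quad\text{for }x\leq u\leq y'.
\]
On $(x',x]$ the set $A$ is the complement of $P$. So for $x'\leq u\leq x$ we get
\begin{align*}
 \tau_A(u)&\geq\tau_A(x)+(1-p)(x-u)-z\\
 &\geq\tau_A(y')+p(y'-u)+\tfrac1h(x-u)-D-2z.
\end{align*}
Since $x\geq x'+W$, these two bounds imply \eqref{F3} for $I'$. The proof of
\eqref{F4} is symmetric and uses $y\leq y'-W$.

Let $m:=\lceil z/\sigma\rceil$. Passing from $W$ to $4W$ doubles $\sigma$, so
$(I',P')$ is counted in $\Psi(4W,a/2+m)$.
Let $\rho\in[4]$ be the position of $I$ among the four windows with parent $I'$.
Let $m_\rho$ be the value of $m$ when $P\cap I'$ is replaced by a $p$-random
subset of $I'\setminus I$. For the given scale its distribution depends only on
$\rho$, and its fourth moment is bounded by an absolute constant by \eqref{eq:p1}.
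Fix $(I',P')$, $\rho$ and $m$. By \eqref{eq:cond}, the frames $(I,P)$ that lead to
these data have total weight at most $\omega(I',P')\Pr(m_\rho=m)$.
Summing over $(I',P')$, $m$ and $\rho$ proves the claim.
\end{proof}

We can now fix the constants:
\[
 a_0:=20c,\qquad \beta:=8a_0+25,\qquad K:=10\beta.
\]

\begin{claim}\label{cl:direct}
$\Psi(W,a_0)\leq 16\beta e^{2\beta^2}\sigma$.
\end{claim}
\begin{proof}
Let $q:=p+\beta\sigma/W=p(1+\beta/\sigma)$. By \eqref{eq:scale} we have
$q\leq 2p<1$. Call a subset $Z$ of a window $I=(x,y]$ {\sl heavy} if
\[
 \big||Z\cap(x,u]|-q(u-x)\big|\leq 3\sigma\quad\text{for all }x\leq u\leq y.
\]
By Kolmogorov's inequality a $q$-random subset of $I$ is heavy with probability
at least $7/9$. If $\pi$ is the corresponding probability for a $p$-random subset,
then the Cauchy--Schwarz inequality gives
\[
 \Big(\frac79\Big)^2\leq\pi\Big(1+\frac{(q-p)^2}{p(1-p)}\Big)^W
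 \leq\pi e^{2\beta^2}.
\]
Thus $\pi\geq\frac12e^{-2\beta^2}$.

Let $A$ fit $(I,P)$ with error $a_0\sigma$, let $Z\subset I$ be heavy, and let
$S:=P\cup Z$. We call $S$ a {\sl completion} of the frame. We show that
\begin{equation}\label{eq:over}
 \tau_A(u)+|S\cap[u]|>k\quad\text{and}\quad\zeta_A(u)+\tau_S(u)>k
 \quad\text{for all }0\leq u\leq n.
\end{equation}
First let $x\leq u\leq y$. By heaviness and \eqref{F2}--\eqref{F4}, the two
left-hand sides are at least
\[
 k-(2a_0+6)\sigma+\frac1h\Big(\frac W4-v\Big)^++\frac{\beta\sigma}Wv,
\]
where $v=u-x$ for the first and $v=y-u$ for the second. By \eqref{eq:scale} we
have $1/h\geq\beta\sigma/W$. So the last two terms add up to at least
$\beta\sigma/4>(2a_0+6)\sigma$, and \eqref{eq:over} holds for these $u$.
The case $u=y$ gives $|S|>k$. If $u\leq x$ or $u\geq y$, then by \eqref{F1} one of
the two left-hand sides equals $|S|$ and the other equals $w_A(u)$. This proves
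\eqref{eq:over}.

We need two more estimates. Heaviness and \eqref{F2} give
\begin{equation}\label{eq:size}
 k<|S|\leq k+(a_0+\beta+3)\sigma\leq k+2\beta\sigma.
\end{equation}
Also \eqref{F2}, \eqref{F3} at $u=x$, and \eqref{eq:scale} give
\begin{equation}\label{eq:high}
 w_A(x)\geq k+\frac W{4h}-2a_0\sigma\geq k+4\beta\sigma.
\end{equation}

Suppose that $S$ is a completion of two frames counted in $\Psi(W,a_0)$, with
windows $(x,y]$ and $(x',y']$, where $y\leq x'$. Let $A$ and $B$ fit these
frames, respectively. Then $\zeta_B(u)=|S\cap[u]|$ for $u\leq x'$, and
$\tau_A(u)=\tau_S(u)$ for $u\geq x'$. We apply the first inequality of
\eqref{eq:over} to $A$ when $u\leq x'$, and the second to $B$ when $u\geq x'$.
This yields
\[
 \tau_A(u)+\zeta_B(u)>k\quad\text{for all }0\leq u\leq n.
\]
On the other hand $|A|=u-\zeta_A(u)+\tau_A(u)$ for every $u$, and likewise for $B$.
Taking $u=x'$, and using $w_A(x')>k$, \eqref{eq:size}, and \eqref{eq:high} for $B$,
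we get
\[
 |B|-|A|=w_A(x')+w_B(x')-2|S|>0.
\]
This contradicts Claim~\ref{cl:shift}.

So the frames of which $S$ is a completion have pairwise intersecting windows.
There are at most four of them, because $S$ and the window determine the frame.
By \eqref{eq:size} all completions together have weight at most $2\beta\sigma$.
Now \eqref{eq:cond} gives $\pi\Psi(W,a_0)\leq 8\beta\sigma$, as required.
\end{proof}

Let $C:=16\beta e^{2\beta^2}$, so $C\geq480$. We prove $\Psi(W,a)\leq Ca^4\sigma$
for all $a\geq1$ by downward induction on the scale. If $W>n$, then there are no
frames. If $a\leq a_0$, then Claim~\ref{cl:direct} applies. If $a>a_0$, then
Minkowski's inequality gives
${\mathbb E}(a/2+m_\rho)^4\leq(a/2+c)^4\leq(0.55a)^4$. Hence Claim~\ref{cl:rec}
and the induction hypothesis yield
\[
 \Psi(W,a)\leq 120a\sigma+4C(0.55a)^4\cdot2\sigma
 \leq\big(\tfrac14+\tfrac34\big)Ca^4\sigma.
\]
This finishes the proof of Lemma~\ref{la:main}.
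\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We attach the following data to each $A\in\cG$. Let $W=4^\ell W_0$ be the smallest
scale with $j_A-i_A\leq W/4$. Let $I=(x,y]$ be the window of size $W$ with
$x+W/4\leq i_A<x+W/2$, so that $j_A<y-W/4$. Let
\[
 R:=A\triangle[i_A],\qquad z:=\disc_{I\cap[n]}(R),\qquad
 m:=\lfloor z/\sigma\rfloor+1.
\]
Then $|R|=k$. We call $(\ell,m)$ the {\sl type} of $A$.

\begin{claim}\label{cl:type}
$2^\ell\leq m$.
\end{claim}
\begin{proof}
We may assume that $\ell\geq 1$. Then $j_A-i_A>W/16$ by the minimality of $W$.
The set $R$ agrees with $A$ on $(i_A,j_A]$, and it contains exactly half of this
interval because $w_A(i_A)=w_A(j_A)$. By \eqref{eq:scale} we get
$z\geq(j_A-i_A)/(2h)>W/(32h)\geq 2^\ell\sigma$.
\end{proof}

\begin{claim}\label{cl:mult}
At most $2mW/h$ members of type $(\ell,m)$ give the same pair $(I,R)$.
\end{claim}
\begin{proof}
Given $R$, the set $A$ is determined by $i_A$. Let $g(u):=u-2|R\cap[u]|$.
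If $A$ and $B$ give the same $R$ and $i_A<i_B$, then
\[
 g(i_B)-g(i_A)=|R\triangle(i_A,i_B]|-k=w_B(i_A)-k>0.
\]
So the integers $g(i_A)$ are distinct. As $z<m\sigma$, any two of them differ by
at most $W/h+2m\sigma$. Finally $W/h+2m\sigma+1\leq 2mW/h$ by \eqref{eq:scale}.
\end{proof}

\begin{claim}\label{cl:pairs}
The members of type $(\ell,m)$ give $O(m^4e^{-m/4})\binom nk$ distinct pairs $(I,R)$.
\end{claim}
\begin{proof}
Since $\omega(R)=1/\binom nk$, we need to show that the sum of $\omega(R)$ over
these pairs is $O(m^4e^{-m/4})$.

First consider the pairs with $I$ inner. We check that $A$ fits $(I,P)$ with error
$2m\sigma$, where $P:=R\setminus I$. Condition \eqref{F1} is clear, and \eqref{F2}
follows from $|P|+|R\cap I|=k$. The set $A$ is the complement of $R$ on $(x,i_A]$
and agrees with $R$ on $(i_A,y]$. So for $x\leq u\leq y$ we have
\begin{align*}
 \tau_A(u)&\geq\tau_A(y)+p(y-u)+\tfrac1h(i_A-u)^+-2z,\\
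 \zeta_A(u)&\geq\zeta_A(x)+p(u-x)+\tfrac1h(u-i_A)^+-2z.
\end{align*}
These imply \eqref{F3} and \eqref{F4}, because $x+W/4\leq i_A\leq y-W/4$.

For a fixed frame $(I,P)$, the set $R\cap I$ has size $k-|P|$, and
$\disc_I(R)\geq(m-1)\sigma$. By \eqref{eq:cond}, and \eqref{eq:p2} with $J=U=I$,
these $R$ have total weight $O(e^{-m/4}/\sigma)\,\omega(I,P)$. Summing over the
frames and using Lemma~\ref{la:main}, we obtain
\[
 O(e^{-m/4}/\sigma)\,\Psi(W,2m)=O(m^4e^{-m/4}).
\]

If $I$ is not inner, then $-W/2<x<0$ or $n-W<x\leq n-W/4$. This leaves at most four
windows. For each of them the total weight of the sets $R$ is at most
\[
 \Pr\big(\disc_{I\cap[n]}(\ZZ)\geq(m-1)\sigma\ \big|\ |\ZZ|=k\big),
\]
where $\ZZ$ is a $p$-random subset of $[n]$. Stirling's formula gives
$\Pr(|\ZZ|=k)=\Omega(1/\sqrt k)$. So this conditional probability is
$O(e^{-m/4})$ by \eqref{eq:p2} with $U=[n]$.
\end{proof}

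Combining Claims~\ref{cl:type}, \ref{cl:mult} and \ref{cl:pairs}, we have
\[
 |\cG|\Big/\binom nk\leq\sum_{m\geq 1}\ \sum_{\ell:\,2^\ell\leq m}
 \frac{2m\,4^\ell W_0}h\,O(m^4e^{-m/4})=O(W_0/h)=O(h/p).
\]
This is \eqref{eq:goal}, and the theorem follows from Claim~\ref{cl:target}.
\end{proof}

\section{Proof of Theorem~\ref{thm1} --- thickening the antichain}
Let $\cA\subset 2^{[n]}$ be an $s$-close antichain, and let $t:=n-2s$.
If $s\leq n/3$, then \eqref{eq:NP} gives $|\cA|\leq 2\binom ns$.
If $s>n/3$ and $t\leq 4\sqrt n$, then
$\binom n{\lfloor n/2\rfloor}=O\big(\binom ns\big)$ by Stirling's formula, and
Sperner's theorem suffices. So we may assume that $4\sqrt n<t<n/3$. Let
\[
 j:=\lfloor n/t\rfloor,\qquad k:=s+j.
\]
Then $j<t/16$ and $n-2k>7t/8$.

Recall the LYM inequality \cite{L}: an antichain of subsets of a set $H$
satisfies $\sum_A\binom{|H|}{|A|}^{-1}\leq 1$. It shows that at most $\binom ns$
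members of $\cA$ have more than $n-s$ elements. Let $\cA'$ consist of the other
members, and define
\[
 \cG:=\{H\subset[n]: A\subset H\text{ and }|H\setminus A|\leq j
 \text{ for some }A\in\cA'\}.
\]
This family is $k$-close. Indeed, if $H,H'\in\cG$ come from $A,A'\in\cA'$, then we
may assume that $|A\setminus A'|\leq s$, and so $|H\setminus H'|\leq s+j$.

\begin{claim}\label{cl:thick}
$|\cG|\geq e^{-5}(n/t)|\cA'|$.
\end{claim}
\begin{proof}
Apply the LYM inequality to the members of $\cA'$ contained in $H$, and sum over
$H\in\cG$. This gives
\[
 |\cG|\geq\sum_{A\in\cA'}\sum_{i=0}^j\binom{n-|A|}i\Big/\binom{|A|+i}i.
\]
Since $|A|\leq n-s$ and $9t/(4n)\leq 3/4$, each term is at least
\[
 \Big(\frac{s-j}{n-s+j}\Big)^j\geq\Big(1-\frac{9t}{4n}\Big)^j\geq e^{-9/2}.
\]
For each $A$ there are $j+1\geq n/t$ terms.
\end{proof}

Next we bound $|\cG|$ from above. Since $n/3<k<n/2$, we have
$\binom n{k+1}\leq 2\binom nk$, and \eqref{eq:tail} applies. Thus
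\[
 \sum_{i=0}^{k+1}\binom ni\leq\Big(2+\frac{8n}{7t}\Big)\binom nk
 \leq\frac{2n}t\binom nk.
\]
Moreover
\[
 \binom nk\leq\Big(\frac{n-s}s\Big)^j\binom ns
 \leq\Big(1+\frac{3t}n\Big)^j\binom ns\leq e^3\binom ns.
\]
So Theorem~\ref{thm2} gives $|\cG|\leq 2e^3C_2(n/t)\binom ns$. Comparing this with
Claim~\ref{cl:thick}, we conclude that
\[
 |\cA|\leq\binom ns+|\cA'|\leq(1+2e^8C_2)\binom ns,
\]
which proves Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm3} --- the case $n=2s+2$}
Let $n=2s+2$, and let $\cA\subset2^{[n]}$ be an $s$-close antichain.
Sperner's push-to-the-middle argument replaces $\cA$ by an $s$-close antichain of
the same size whose members have between $s$ and $n-s$ elements; see \cite{NP},
and \cite[Section~3.2]{XY} for a proof. So we may assume that
$\cA=\cA_s\cup\cA_{s+1}\cup\cA_{s+2}$, where $\cA_i$ consists of the members of
size $i$. Since $\cA$ is $s$-close, $\cA_{s+1}$ contains no complementary pair.

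We bound a shadow by the rank of an inclusion matrix, as Frankl and F\"uredi
\cite{FF} did for uniform families. Let $V_i$ be the space of real functions on
the $i$-element subsets of $[n]$, with the standard inner product. Define
$\partial:V_i\to V_{i-1}$ by $(\partial f)(S):=\sum_{B\supset S}f(B)$, and let
$\partial^*$ be its adjoint. On $V_i$ the operator
$\partial\partial^*-\partial^*\partial$ is multiplication by $n-2i$, so
\begin{equation}\label{eq:sl2}
 \|\partial^*f\|^2=\|\partial f\|^2+(n-2i)\|f\|^2\quad\text{for }f\in V_i.
\end{equation}

\begin{claim}\label{cl:inj}
Let $f\in V_{s+1}$ and $g\in V_{s+2}$ be supported on $\cA_{s+1}$ and $\cA_{s+2}$.
If $\partial(f+\partial g)=0$, then $f=0$ and $g=0$.
\end{claim}
\begin{proof}
By \eqref{eq:sl2} with $i=s+1$ we have $\partial^*(f+\partial g)=0$, and hence
$\langle f+\partial g,\partial g\rangle=0$. As $\cA$ is an antichain, $f$ and
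$\partial g$ have disjoint supports. Thus $\partial g=0$, and \eqref{eq:sl2} with
$i=s+2$ gives $g=0$.

Now $\partial f=0$, which implies $\sum_{B\supset S}f(B)=0$ whenever $|S|\leq s$.
For every $(s+1)$-element set $A$, inclusion-exclusion gives
\[
 f([n]\setminus A)=\sum_{S\subset A}(-1)^{|S|}\sum_{B\supset S}f(B)=(-1)^{s+1}f(A).
\]
The support of $f$ contains no complementary pair, so $f=0$.
\end{proof}

By Claim~\ref{cl:inj} the functions $\partial(f+\partial g)$ form a subspace of
$V_s$ of dimension $|\cA_{s+1}|+|\cA_{s+2}|$. They all vanish on $\cA_s$, since
$\cA$ is an antichain. Therefore
$|\cA_{s+1}|+|\cA_{s+2}|\leq\binom ns-|\cA_s|$, which proves Theorem~\ref{thm3}.

\end{document}
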